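\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\xc}{\operatorname{xc}}
\newcommand{\cols}[1]{\langle #1\rangle}
\newcommand{\numP}{\mbox{\rm \#P}}
\newcommand{\numETH}{\mbox{\rm \#ETH}}
\newcommand{\GapP}{\mbox{\rm GapP}}
\newcommand{\ModpP}{\mbox{\rm Mod$_p$P}}

\title{On the Hardness of Power Sums of Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

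\begin{document}

\maketitle

\begin{abstract}
  The principal minors of a matrix can be summed in polynomial time,
  and so can its maximal minors and their squares. We determine which
  other \emph{powers} of minors can be summed efficiently. We treat
  real exponents for positive definite matrices first, and then
  integer exponents over finite fields and over the integers. We
  obtain the following.
  \begin{itemize}
  \item For every fixed exponent $\beta>0$ other than $1$, it is
    $\numP$-hard to compute $\sum_S\det(L[S])^\beta$, the normalizing
    constant of an exponentiated determinantal point process, to
    polynomially many bits. This holds for sparse kernels $L$ that are
    close to the identity, and it answers a question of Kulesza and
    Taskar.
  \item Over a finite field of characteristic $p$, the complexity of
    summing $k$th powers is governed by the sum $\sigma$ of the
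    base-$p$ digits of $k$. The problem is easy for principal minors
    when $\sigma=1$ and for maximal minors when $\sigma\leq 2$. It is
    $\ModpP$-hard in every other case.
  \item In particular, the bases of a matroid represented over $\F_q$
    can be counted modulo the characteristic $p$ in polynomial time
    for $q\leq 4$, and this is $\ModpP$-hard for all $q\geq 5$.
  \end{itemize}
  The reductions share one gadget, which lets a sum over cycle covers
  with scalar weights simulate one with \emph{matrix} weights.
\end{abstract}

\section{Introduction}

In their monograph \cite{KT12}, Kulesza and Taskar develop the
algorithmic theory of determinantal point processes. Such a process is
specified by a positive semidefinite $N\times N$ matrix $L$, and it
picks a set $S\subseteq[N]$ with probability proportional to the
principal minor $\det L[S]$. Inference in this model is tractable
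largely because the $2^N$ principal minors add up to $\det(I+L)$. Among
the open questions that close the monograph is whether the higher order
sums
\[
Z_\beta(L)=\sum_{S\subseteq[N]}\det(L[S])^\beta
\]
can also be computed efficiently for $\beta>1$. For any $\beta>0$,
this sum normalizes the \emph{exponentiated} process, in which $\beta$
controls how strongly the points repel each other \cite{MSJ18}.

Gillenwater \cite{G14} showed that $\sum_S\det A[S]\det B[S]$ is
$\numP$-hard for two different kernels $A$ and $B$. For a single
kernel, Ohsaka and Matsuoka \cite{OM20} proved that $Z_\beta$ is hard
for UP and for Mod$_3$P when $\beta$ is an even integer. Ohsaka
\cite{O22} proved that it is NP-hard to approximate once $\beta$
exceeds a very large constant. In the other direction, Anari, Liu,
Oveis Gharan and Vinzant \cite{ALOV19} give a randomized approximation
scheme for $\beta\leq 1$. These results give no hardness for small
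exponents such as $1/2$, $3/2$ or $3$, and they do not give
$\numP$-hardness for any exponent.

Power sums of \emph{maximal} minors arise in enumeration. The sum of
the first powers is a Pfaffian \cite{O89,S90}, and the sum of the
squares is a determinant by the Cauchy--Binet formula. Barvinok
\cite{B95} relates higher powers to hyperdeterminants and to matroid
intersection. Over $\F_q$, the sum of the $(q-1)$th powers is the
number of bases of the column matroid, reduced modulo the
characteristic. Exact counting of bases is $\numP$-hard over every
fixed field \cite{Sn12}. The modular count, however, is easy for
$q=2,3,4$ by the identities just mentioned, so one would like to know
whether larger fields have similar formulas.

\subsection*{Our results}

\begin{enumerate}
\item We show that $\beta=1$ is the only tractable positive exponent.
  For every other fixed, efficiently computable $\beta>0$, computing
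  $Z_\beta(L)$ to $O(N^2)$ bits is $\numP$-hard
  (Theorem~\ref{thm_real}). The kernels in the reduction have at most
  seven nonzero entries per row, and their eigenvalues are as close to
  $1$ as we please. The reduction has linear size, so it also shows
  that time $2^{\Omega(N)}$ is necessary under the counting
  exponential time hypothesis.

\item We classify the power sums of principal minors and of maximal
  minors over every finite field (Theorems~\ref{thm_principal}
  and~\ref{thm_maximal}). The easy cases are those obtained from the
  three classical identities above and the Frobenius map. All the
  others are $\ModpP$-hard. It follows that counting bases modulo the
  characteristic is hard for every $q\geq 5$, and that summing the
  $k$th powers of the maximal minors of an integer matrix is
  $\numP$-hard for every $k\geq 3$.
\end{enumerate}

In each case we extract from the power sum a weighted count of cycle
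covers. Its simplest form is known as the $\alpha$-permanent or the
fermionant. Mertens and Moore \cite{MM13} and de Rugy-Altherre
\cite{dRA13} prove hardness results for the fermionant of general
matrices in characteristic zero. We need it for \emph{symmetric}
matrices, and also in a version twisted by Frobenius maps. We handle
both by showing that scalar weights can simulate matrix weights. Once
matrix weights are available, we can use a technique of Arvind and
Srinivasan \cite{AS10}: substituting the transition matrices of an
automaton into a noncommutative determinant discards the terms that the
automaton rejects.

\section{Preliminaries}\label{sec_prelim}

For a square matrix $A$, we write $A[S]$ for the principal submatrix on
the index set $S$. The empty matrix has determinant $1$. For an
$N\times M$ matrix $V$, we write $V\cols{S}$ for the submatrix formed
by the columns in $S$, taken in increasing order. Standard basis
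vectors are denoted $u_a$. Hardness always refers to polynomial-time
Turing reductions.

\subsection{Power sums of minors}

For an integer $k\geq 1$, put
\[
Z_k(A)=\sum_{S\subseteq[N]}\det(A[S])^k,\qquad
B_k(V)=\sum_{S\subseteq[M],\ |S|=N}\det(V\cols{S})^k .
\]
For positive semidefinite $A$, the first definition makes sense for
every real exponent $\beta>0$. Over any field we have
\begin{align}
  Z_1(A)&=\det(I+A),\label{eq_easy1}\\
  \sum_{|S|=N}\det V\cols{S}\,\det W\cols{S}&=\det(VW^T),\label{eq_easy2}\\
  B_1(V)&=\Pf(VEV^T)\qquad(N\text{ even}).\label{eq_easy3}
\end{align}
In the last identity \cite{O89,S90}, $E$ is the alternating matrix with
ones above the diagonal. If $N$ is odd, we first replace $V$ by the
block diagonal matrix $V\oplus(1)$, which leaves $B_1$ unchanged. The
three right-hand sides are computable in polynomial time.

\subsection{Weighted cycle covers}

We regard an $N\times N$ matrix $A$ as a weighted directed graph, and a
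permutation $\pi\in S_N$ as a cover of the vertices by disjoint cycles.
For a cycle $C$ of $\pi$, let $A(C)=\prod_{a\in C}A(a,\pi(a))$.

\begin{definition}
  Let $\cA=(A_\ell)_{\ell\in\cL}$ be a finite family of $N\times N$
  matrices over a field, and let $\alpha$ be a scalar. We call the
  indices $\ell$ \emph{layers}, and we define
  \[
  \per_\alpha(\cA)=\sum_{\pi\in S_N}\ \prod_{C\text{ cycle of }\pi}
  \Big(\alpha\sum_{\ell\in\cL}A_\ell(C)\Big).
  \]
\end{definition}

With a single layer this is the usual $\alpha$-permanent
$\per_\alpha(A)$. Thus $\per_1(A)$ is the permanent, and
$\per_{-1}(A)=(-1)^N\det A$.

\subsection{Counting problems}

An \emph{$r$-set system} $H$ consists of $m$ distinct $r$-element
subsets of $[n]$. We assume that $r$ divides $n$. Let $\xc(H)$ be the
number of partitions of $[n]$ into members of $H$. We use the following
known results.
\begin{itemize}
\item For $r=2$, the number $\xc(H)$ counts the perfect matchings of a
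  graph, and computing it is $\numP$-hard \cite{V79}. Under the
  counting exponential time hypothesis $\numETH$, it cannot be computed
  in time $2^{o(n)}$, even when $m=O(n)$ \cite{C18}.
\item For $r=3$, there is a parsimonious reduction from counting
  satisfying assignments to computing $\xc(H)$ \cite{HMRS98}. Hence
  computing $\xc(H)$ modulo $p$ is $\ModpP$-hard for every prime $p$.
\item For every odd prime $p$, the permanent over $\F_p$ is
  $\ModpP$-hard \cite{V79}.
\end{itemize}

\section{Simulating matrix weights}\label{sec_gadget}

This section contains the construction that all our reductions use. It
works over any field. We want to count cycle covers of $[n]$ in which
every arc carries a matrix, and a cycle is weighted by the trace of the
product along it. To do this with scalars, we replace each vertex by a
path that a cycle cover must enter exactly once.

Fix a scalar $\alpha$, a set of layers $\cL$, and integers
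$d_1,\ldots,d_n\geq 0$. For each layer $\ell$, fix a scalar $g_\ell$
and matrices $M_\ell(i,j)$ for $i,j\in[n]$, with $M_\ell(i,i)=0$. The
rows of $M_\ell(i,j)$ are indexed by $0,\ldots,d_i$ and its columns by
$0,\ldots,d_j$. Put
\[
\gamma=\alpha\sum_{\ell\in\cL}g_\ell,\qquad \rho_\ell=g_\ell/\gamma,
\]
where we assume that $\gamma\neq 0$. Let $K_\ell(i)$ be the matrix
$(\rho_\ell^{|a-b|})_{0\leq a,b\leq d_i}$, with the convention
$0^0=1$.

For each $i\in[n]$ we create a path $P_i$ on $2d_i+1$ vertices. It has
\emph{ports} $(i,0),\ldots,(i,d_i)$, and one \emph{link} between every
two consecutive ports. In layer $\ell$, the arcs have the following
weights.
\begin{itemize}
\item An arc from a port to an adjacent link has weight $g_\ell$.
\item An arc from a link to an adjacent port has weight $1$.
\item The arc from port $(i,a)$ to port $(j,b)$ has weight
  $M_\ell(i,j)(a,b)$.
\end{itemize}
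There are no other arcs. This defines a family $\cA=(A_\ell)$ of
matrices with zero diagonal. Their order is $N=n+2D$, where
$D=\sum_i d_i$.

\begin{theorem}\label{thm_gadget}
  For this family,
  \[
  \per_\alpha(\cA)=\gamma^D\sum_{\pi\in S_n}\ \prod_{(i_1\cdots i_h)}
  \Big(\alpha\sum_{\ell\in\cL}
  \tr\big(K_\ell(i_1)M_\ell(i_1,i_2)\cdots K_\ell(i_h)M_\ell(i_h,i_1)\big)\Big),
  \]
  where the product is over the cycles of $\pi$.
\end{theorem}

\begin{proof}
  Consider a cycle cover that uses only the arcs listed above, and no
  arc between two ports of the same path. These are the only covers
  that can have nonzero weight. A cycle contained in $P_i$ consists of
  one port and one link, and it has weight
  $\alpha\sum_\ell g_\ell=\gamma$. Call the other cycles \emph{long}.

  The long cycles meet $P_i$ in maximal directed segments. Links have
  no neighbours outside $P_i$, so every segment begins and ends at a
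  port. It therefore contains one more port than it contains links. The
  whole path also has one more port than links, while the short cycles
  are balanced. Hence there is exactly one segment.

  Suppose this segment enters at $(i,a)$ and leaves at $(i,b)$. It uses
  $|a-b|$ links, and its weight in layer $\ell$ is $g_\ell^{|a-b|}$.
  The rest of $P_i$ consists of at most two paths, each with an even
  number of vertices. They have a unique cover by short cycles, and the
  number of these cycles is $d_i-|a-b|$. We move their weight inside
  the sum over layers that belongs to the long cycle through $P_i$.
  The contribution of $P_i$ in layer $\ell$ then becomes
  \[
  g_\ell^{|a-b|}\gamma^{d_i-|a-b|}=\gamma^{d_i}K_\ell(i)(a,b).
  \]

  So a cover is specified by a permutation $\pi\in S_n$ without fixed
  points, which records the order in which the paths are visited,
  together with an arbitrary entry port and exit port on each path.
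  Summing over the ports along a cycle of $\pi$ gives the trace in the
  statement. Permutations with a fixed point contribute nothing to the
  right-hand side, since $M_\ell(i,i)=0$.
\end{proof}

The matrices $K_\ell(i)$ are the Kac--Murdock--Szeg\H{o} matrices
\cite{KMS53}, and they have a well-known bidiagonal orthogonalization.

\begin{lemma}\label{lem_orth}
  Let $K=(\rho^{|a-b|})_{0\leq a,b\leq d}$, and let
  $f_a=u_a-\rho u_{a-1}$ for $1\leq a\leq d$. Then $f_a^TKf_b$ equals
  $1-\rho^2$ if $a=b$, and it equals $0$ otherwise.
\end{lemma}

\begin{proof}
  Coordinate $a$ of $Kf_b$ is $\rho^{|a-b|}-\rho^{1+|a-b+1|}$. This is
  $0$ for $a<b$, and it is $1-\rho^2$ for $a=b$. The claim follows for
  $a\leq b$, and by symmetry for $a>b$.
\end{proof}

Thus, when $\rho^2\neq 1$, a long cycle can carry one of $d$ states
through a path without changing it. As in \cite{AS10}, we now let an
automaton select the cycles that we want. Its state is a member of a
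set system, and it accepts only the cycle that runs around that member.

\begin{corollary}\label{cor_filter}
  Let $H$ be an $r$-set system with $m$ sets on $[n]$, where
  $r\in\{2,3\}$. Let $\alpha$, $g_\ell$ and $c_\ell$ be scalars with
  $\gamma\neq 0$, and put
  \[
  \omega=\alpha\sum_{\ell\in\cL}c_\ell(1-\rho_\ell^2)^r .
  \]
  We can construct in polynomial time a family $\cA$ of matrices of
  order $n+2rm$, with zero diagonal, such that
  \[
  \per_\alpha(\cA)=\gamma^{rm}\,\omega^{n/r}\,\xc(H).
  \]
  Each entry of $A_\ell$ is an integer polynomial in $g_\ell$, $c_\ell$
  and $\rho_\ell$, and this polynomial does not depend on $\ell$.

  If $r=2$ and there is one layer, with $g=c=1$, then the matrix is
  symmetric. In this case each row has at most six nonzero entries, and
  they belong to $\{1,-\rho,\rho^2\}$.
\end{corollary}

\begin{proof}
  Let $d_i$ be the number of sets that contain $i$, so that $D=rm$.
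  Number these sets $1,\ldots,d_i$, and let $\nu(i,e)$ be the number
  given to the set $e$. Fix a cyclic order on each $e\in H$. This turns
  $e$ into a directed cycle with $r$ arcs, one of which we mark. For
  every arc $(i,j)$ of $e$, add to $M_\ell(i,j)$ the matrix
  $f_{\nu(i,e)}f_{\nu(j,e)}^T$, multiplied by $c_\ell$ if the arc is
  marked. Here the vectors $f_a$ are those of Lemma~\ref{lem_orth} for
  $\rho=\rho_\ell$.

  Expand the trace that Theorem~\ref{thm_gadget} assigns to a cycle
  $(i_1\cdots i_h)$. A term chooses, for each arc of the cycle, a set
  that has this arc. If the sets $e$ and $e'$ are chosen on the arcs
  entering and leaving $i$, then the term has the factor
  $f_{\nu(i,e)}^TK_\ell(i)f_{\nu(i,e')}$. By Lemma~\ref{lem_orth}, the
  term vanishes unless a single set $e$ is chosen throughout. In that
  case the cycle is the directed cycle of $e$, and the trace is
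  $c_\ell(1-\rho_\ell^2)^r$. So only the partitions of $[n]$ into
  members of $H$ contribute, and each contributes $\omega^{n/r}$.

  For the last assertion, an edge $e=\{i,j\}$ gives
  $M(i,j)=f_{\nu(i,e)}f_{\nu(j,e)}^T=M(j,i)^T$. A port lies in the
  support of at most two of the vectors $f_a$, and each of these joins
  it to at most two other ports. It is also adjacent to at most two
  links.
\end{proof}

\section{The hardness of exponentiated determinantal processes}
\label{sec_real}

In this section we fix a real number $\beta>0$ with $\beta\neq 1$. We
assume that $b$ bits of $\beta$ can be computed in time polynomial in
$b$; every rational number qualifies. Since $Z_\beta(L)$ need not be
rational, the computational problem is as follows. Given a rational
matrix $L$ and an integer $b$ in unary, find a rational number within
$2^{-b}$ of $Z_\beta(L)$.

The connection with cycle covers is the extension of MacMahon's master
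theorem to arbitrary powers of a determinant \cite{FZ88,VJ88}. We need
only its multilinear term, together with an error bound, and we include
the proof.

\begin{lemma}\label{lem_macmahon}
  Let $A$ be a real symmetric $N\times N$ matrix of operator norm at
  most $\Lambda$, and let $0<\varepsilon\leq 1/(4\Lambda)$. Then
  \[
  \Big|\,\varepsilon^{-N}\sum_{S\subseteq[N]}(-1)^{|S|}
  \det(I+\varepsilon A[S])^\beta-\per_{-\beta}(A)\Big|
  \leq 2^{(\beta+1)N+1}(2\Lambda)^{N+1}\varepsilon .
  \]
\end{lemma}

\begin{proof}
  Let $Y=\operatorname{diag}(y_1,\ldots,y_N)$. The function
  \[
  h(y)=\exp\Big(\beta\sum_{j\geq 1}\frac{(-1)^{j-1}}{j}\tr\big((YA)^j\big)\Big)
  \]
  is holomorphic on the polydisc $\max_a|y_a|<1/\Lambda$. Writing $1_S$
  for the indicator vector of $S$, we have
  $h(\varepsilon 1_S)=\det(I+\varepsilon A[S])^\beta$.

  Modulo $y_1^2,\ldots,y_N^2$, the argument of the exponential is the
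  sum of $\beta(-1)^{|C|-1}A(C)\prod_{a\in C}y_a$ over all directed
  cycles $C$, including loops. Hence the coefficient of $y_1\cdots y_N$
  in $h$ is $(-1)^N\per_{-\beta}(A)$.

  Now let $G(z)=\sum_S(-1)^{|S|}h(z1_S)$. A monomial of $h$ cancels
  from this sum unless it contains every variable, and in that case it
  is multiplied by $(-1)^N$. So the Taylor series of $G$ begins with
  $\per_{-\beta}(A)z^N$.

  For $|z|\leq 1/(2\Lambda)$, the eigenvalues of $zA[S]$ have modulus
  at most $1/2$. Therefore
  $|h(z1_S)|\leq\exp(\beta N\sum_j 2^{-j}/j)=2^{\beta N}$, and
  $|G(z)|\leq 2^{(\beta+1)N}$. By Cauchy's estimate, the coefficient of
  $z^j$ in $G$ has modulus at most $2^{(\beta+1)N}(2\Lambda)^j$. Since
  $2\Lambda\varepsilon\leq 1/2$, summing over $j>N$ gives the bound.
\end{proof}

It remains to produce the alternating signs, which we do by rescaling
the kernel.

\begin{theorem}\label{thm_real}
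  Fix $\beta$ as above and $\delta>0$. Computing $Z_\beta(L)$ to within
  $2^{-b}$ is $\numP$-hard. This holds even if $b=O(N^2)$ and $L$ is a
  rational symmetric $N\times N$ matrix with at most seven nonzero
  entries per row and with all eigenvalues in $[1-\delta,1+\delta]$.

  Under $\numETH$, the same problem cannot be solved in time $2^{o(N)}$
  times a polynomial in the input length.
\end{theorem}

\begin{proof}
  We may assume that $\delta$ is rational and less than $1$. All
  implied constants depend only on $\beta$ and $\delta$.

  Let $H$ be a graph with $n$ vertices and $m$ edges. Apply
  Corollary~\ref{cor_filter} with $r=2$, one layer, $\alpha=-\beta$ and
  $g=c=1$. Then $\gamma=-\beta$ and $\rho=-1/\beta$, and
  $\omega=-\beta(1-\beta^{-2})^2$ is nonzero because $\beta\neq 1$. We
  obtain a symmetric matrix $A$ of order $N=n+4m$ with
  \[
  \per_{-\beta}(A)=\Theta\cdot\xc(H),\qquad
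  \Theta=\beta^{2m}\omega^{n/2}.
  \]
  Both $|\Theta|$ and $1/|\Theta|$ are at most $2^{O(N)}$.

  If $\beta$ is irrational, we round the nonzero entries of $A$ to
  $O(N\log N)$ bits, preserving symmetry. The $N!$ terms of
  $\per_{-\beta}(A)$ are products of $N$ bounded entries and a factor
  of size $2^{O(N)}$. So we can ensure that the rounding changes
  $\per_{-\beta}(A)$ by at most $|\Theta|/16$. From now on $A$ denotes
  the rational matrix. Its absolute row sums, and hence its operator
  norm, are bounded by a constant $\Lambda$.

  Choose a power of two $\varepsilon\leq\delta/(4\Lambda)$ for which
  the bound in Lemma~\ref{lem_macmahon} is at most $|\Theta|/16$. We
  can take $1/\varepsilon=2^{O(N)}$. Let $L_0=I+\varepsilon A$, and
  consider the polynomial
  \[
  Q(s)=\sum_{S\subseteq[N]}\det(L_0[S])^\beta s^{|S|}.
  \]
  By the lemma, $\varepsilon^{-N}Q(-1)/\Theta$ is within $1/8$ of the
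  integer $\xc(H)$.

  For $0\leq j\leq N$, let $t_j=1+j\delta/(4N)$ and $s_j=t_j^\beta$.
  The matrices $t_jL_0$ satisfy the restrictions in the theorem, and
  $Z_\beta(t_jL_0)=Q(s_j)$. As $Q$ has degree at most $N$, Lagrange's
  formula gives
  \[
  Q(-1)=\sum_{j=0}^N Z_\beta(t_jL_0)\prod_{i\neq j}\frac{-1-s_i}{s_j-s_i}.
  \]
  The numbers $s_j$ are bounded, their differences have absolute value
  $\Omega(1/N)$, and $Z_\beta(t_jL_0)\leq 2^{O(N)}$. Hence errors of
  size $2^{-b}$ in the numbers $s_j$ and $Z_\beta(t_jL_0)$ change the
  right-hand side by at most $2^{O(N\log N)-b}$, provided that $b$ is
  at least a suitable multiple of $\log N$. For a suitable $b=O(N^2)$,
  this error is below $\varepsilon^N|\Theta|/16$.

  The numbers $s_j$ and $\Theta$ can be approximated to polynomially
  many bits in polynomial time. So $N+1$ oracle calls determine
  $\xc(H)$ by rounding. This proves $\numP$-hardness. The second
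  assertion follows because $N=O(n)$ when $m=O(n)$.
\end{proof}

The following consequences are immediate.

\begin{corollary}\label{cor_real}
  For every integer $k\geq 2$, computing $Z_k(L)$ exactly for rational
  positive definite $L$ is $\numP$-hard. For every $\beta$ as above, it
  is $\numP$-hard to compute the R\'enyi entropy of order $\beta$ of a
  determinantal point process to a given number of bits.
\end{corollary}

\begin{proof}
  The first claim is a special case of Theorem~\ref{thm_real}. The
  entropy is $(\log Z_\beta(L)-\beta\log\det(I+L))/(1-\beta)$. For the
  kernels in the theorem we have $1\leq Z_\beta(L)\leq 2^{O(N)}$, so
  $b+O(N)$ bits of the entropy determine $b$ bits of $Z_\beta(L)$.
\end{proof}

\section{Principal minors over finite fields}\label{sec_principal}

Let $\F$ be a fixed field with $q=p^e$ elements. For positive $k$, the
function $x^k$ on $\F$ depends only on $k$ modulo $q-1$. We therefore
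fix $k$ with $1\leq k\leq q-1$, and we write
\[
k=\sum_{i=0}^{e-1}k_ip^i\quad(0\leq k_i<p),\qquad
\sigma=\sum_{i=0}^{e-1}k_i .
\]
Subscripts $i$ are read modulo $e$. Take a set $\cL$ of $\sigma$
layers, and give each layer a \emph{type} $i(\ell)$, so that $k_i$
layers have type $i$. For $J\subseteq\cL$, let
$\mu(J)=\sum_{\ell\in J}p^{i(\ell)}$. There are no carries in this sum,
so $\mu(J)$ is a power of $p$ exactly when $|J|=1$. Also $\mu(\cL)=k$.

We cannot expand around the identity matrix as we did over the reals.
Instead, we will cancel unwanted terms by adding up suitably weighted
vectors. The available weights are the sums of $k$th powers in $\F$.
They form a subring, and hence a subfield $\F_0$, say with $p^f$
elements. Each element of $\F_0$ is a sum of at most $q$ such powers,
because the sets of sums of at most $j$ powers grow strictly with $j$
until they stabilize.

Since $x^{kp^f}=x^k$ on $\F$, we have $kp^f\equiv k\pmod{q-1}$.
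Multiplication by $p$ modulo $q-1$ shifts the digits cyclically, and so
$k_{i+f}=k_i$ for all $i$.

\begin{definition}
  A tuple $(z_0,\ldots,z_{e-1})\in\F^e$ is \emph{coherent} if
  $z_{i+f}=z_i^{p^f}$ for all $i$. A family
  $\cA=(A_\ell)_{\ell\in\cL}$ is \emph{coherent} if, for each position
  $(a,b)$, there is a coherent tuple $z$ with
  $A_\ell(a,b)=z_{i(\ell)}$ for every $\ell$.
\end{definition}

The entries $z_0,\ldots,z_{f-1}$ of a coherent tuple can be chosen
freely. Coherent tuples are closed under coordinatewise sums and
products, and under multiplication by elements of $\F_0$.

\begin{lemma}\label{lem_coherent}
  If $\sigma\geq 2$, then computing $\per_{-1}(\cA)$ for coherent
  families with zero diagonal is $\ModpP$-hard.
\end{lemma}

\begin{proof}
  We apply Corollary~\ref{cor_filter} with $r=3$ and $\alpha=-1$. The
  scalars for layer $\ell$ are $g_{i(\ell)}$ and $c_{i(\ell)}$, where
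  $g$ and $c$ are coherent tuples. Then $\gamma=-\sum_ik_ig_i$ is fixed
  by the map $x\mapsto x^{p^f}$, so it lies in $\F_0$. If
  $\gamma\neq 0$, the tuple $\rho=g/\gamma$ is coherent, and hence so
  is the resulting family. It therefore suffices to choose $g$ and $c$
  so that $\gamma$ and
  \[
  \omega=-\sum_ik_ic_i(1-\rho_i^2)^3
  \]
  are both nonzero. Fix an index $i$ with $k_i\neq 0$.

  Suppose first that $\F\neq\F_0$, and let $\Tr$ be the trace from $\F$
  to $\F_0$. Let $g$ and $c$ vanish outside the indices congruent to
  $i$ modulo $f$. Then $\gamma=-k_i\Tr(g_i)$ and
  $\omega=-k_i\Tr(c_i(1-\rho_i^2)^3)$. A group is not the union of two
  proper subgroups, so we can choose $g_i\notin\F_0$ with
  $\Tr(g_i)\neq 0$. Then $\rho_i\notin\F_0$, and in particular
  $\rho_i^2\neq 1$. Since the trace is onto, some $c_i$ makes $\omega$
  nonzero.

  Now suppose that $\F=\F_0$, so that every tuple is coherent. If
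  $k_j\neq 0$ for some $j\neq i$, let $g_j=1$ and $c_i=1$, and set all
  other entries to zero. Then $\gamma=-k_j$, $\rho_i=0$ and
  $\omega=-k_i$.

  Otherwise $k_i=\sigma$ is the only nonzero digit, and
  $2\leq\sigma\leq p-1$. If $\sigma\neq p-1$, let $g_i=c_i=1$. Then
  $\gamma=-\sigma$ and $\omega=-\sigma(1-\sigma^{-2})^3$ are nonzero.

  In the remaining case $\sigma=p-1$, the prime $p$ is odd, and we
  reduce from the permanent instead. Given a matrix $W$ over $\F_p$,
  let every layer be
  $\left(\begin{smallmatrix}0&W\\ I&0\end{smallmatrix}\right)$. Each
  cycle receives the factor $-\sigma=1$, so $\per_{-1}(\cA)$ is the
  permanent of $W$.
\end{proof}

We next express these cycle sums through $k$th powers of determinants.
Let $\mathcal{E}$ be the tensor product of $\sigma$ copies of the
exterior algebra of $\F^N$, one for each layer. Multiplication is
factor by factor, with no signs between different layers. For
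$v\in\F^N$, let $v^{(i)}$ be obtained by raising every coordinate to
the power $p^i$, and put
\[
\xi(v)=\bigotimes_{\ell\in\cL}v^{(i(\ell))}\in\mathcal{E}.
\]
Let $\tau(x)$ be the coefficient of
$(u_1\wedge\cdots\wedge u_N)^{\otimes\sigma}$ in $x\in\mathcal{E}$.
Since the Frobenius map commutes with determinants, we have
\begin{equation}\label{eq_xi}
  \tau\big(\xi(v_1)\cdots\xi(v_N)\big)=\det(v_1,\ldots,v_N)^k,\qquad
  \xi(\lambda v)=\lambda^k\xi(v),\qquad \xi(v)^2=0 .
\end{equation}

Fix a coherent family $\cA$ with zero diagonal. For $a\neq b$ and
$J\subseteq\cL$, let $x_{ab}^J\in\mathcal{E}$ be the tensor with $u_b$
in the layers of $J$ and $u_a$ in all other layers. Define
\[
X_{ab}=\sum_{\ell\in\cL}A_\ell(a,b)\,x_{ab}^{\{\ell\}} .
\]

\begin{lemma}\label{lem_top}
  We have
  $\tau\big(\prod_{a=1}^N\sum_{b\neq a}X_{ab}\big)=(-1)^N\per_{-1}(\cA)$,
  where the product is taken in increasing order of $a$.
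\end{lemma}

\begin{proof}
  A term of the product chooses an index $\pi(a)\neq a$ and a layer
  $\ell(a)$ for each $a$. Its factor in layer $\ell$ is
  $u_{\pi_\ell(1)}\wedge\cdots\wedge u_{\pi_\ell(N)}$, where
  $\pi_\ell(a)=\pi(a)$ if $\ell(a)=\ell$, and $\pi_\ell(a)=a$
  otherwise. The term vanishes unless each $\pi_\ell$ is a permutation.
  This happens exactly when $\pi$ is a permutation and $\ell(a)$ is
  constant on each of its cycles. The product of the signs of the
  $\pi_\ell$ is then the sign of $\pi$, which is $(-1)^N$ times one
  factor $-1$ for each cycle. Summing over the layer of each cycle
  gives the claim.
\end{proof}

\begin{lemma}\label{lem_weights}
  Let $\sigma\geq 2$. For each pair $a\neq b$ there are weights
  $w(t)\in\F_0$, for $t\in\F^*$, such that
  \begin{equation}\label{eq_moments}
    \sum_{t\in\F^*}w(t)\,t^{\mu(J)}=
    \begin{cases}
      A_\ell(a,b)&\text{if $J=\{\ell\}$,}\\
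      0&\text{if $|J|\neq 1$.}
    \end{cases}
  \end{equation}
  For these weights, $\sum_t w(t)\,\xi(u_a+tu_b)=X_{ab}$.
\end{lemma}

\begin{proof}
  Let $z$ be a coherent tuple for the position $(a,b)$, and put
  $w(t)=-\sum_{i=0}^{e-1}z_it^{-p^i}$. Coherence gives
  $w(t)^{p^f}=w(t)$, so $w(t)\in\F_0$.

  The sum $\sum_{t\in\F^*}t^j$ equals $-1$ if $q-1$ divides $j$, and it
  equals $0$ otherwise. Hence the left-hand side of \eqref{eq_moments}
  is the sum of those $z_i$ for which $p^i\equiv\mu(J)\pmod{q-1}$. As
  $\sigma\geq 2$, we have $q\geq 3$, and so $1\leq p^i\leq q-2$ for
  $0\leq i<e$. Also $0\leq\mu(J)\leq q-1$. The congruence is therefore
  an equality, which proves \eqref{eq_moments}. The last claim follows
  from the expansion $\xi(u_a+tu_b)=\sum_Jt^{\mu(J)}x_{ab}^J$.
\end{proof}

We can now classify the power sums of principal minors.

\begin{theorem}\label{thm_principal}
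  Over $\F$, the function $Z_k$ is computable in polynomial time if
  $\sigma=1$, and it is $\ModpP$-hard if $\sigma\geq 2$.
\end{theorem}

\begin{proof}
  If $k$ is a power of $p$, then $Z_k(A)=\det(I+A)^k$ by
  \eqref{eq_easy1}.

  Let $\sigma\geq 2$, and let $\cA$ be a coherent family with zero
  diagonal. For $w\in\F_0$, the element $w\xi(v)$ is a sum of at most
  $q$ elements of the form $\xi(\lambda v)$. By
  Lemma~\ref{lem_weights}, we can thus find for each $a\in[N]$ a list
  $R_a$ of $O(N)$ vectors with
  \[
  \xi(u_a)+\sum_{v\in R_a}\xi(v)=\sum_{b\neq a}X_{ab}.
  \]
  Form a square matrix $P$ with one index $(a,v)$ for each $a$ and each
  item $v$ of $R_a$. Its entry in row $(a,v)$ and column $(a',v')$ is
  coordinate $a'$ of $v$.

  Two indices with the same first component have equal columns in $P$.
  So a nonzero principal minor selects at most one vector $v_a$ from
  each list $R_a$. Put $v_a=u_a$ whenever no vector is selected from
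  $R_a$. The minor is then equal to $\det(v_1,\ldots,v_N)$. By
  \eqref{eq_xi} and Lemma~\ref{lem_top},
  \[
  Z_k(P)=\tau\Big(\prod_{a=1}^N\Big(\xi(u_a)+\sum_{v\in R_a}\xi(v)\Big)\Big)
  =(-1)^N\per_{-1}(\cA).
  \]
  Lemma~\ref{lem_coherent} completes the proof.
\end{proof}

\section{Maximal minors}\label{sec_maximal}

We keep the notation of Section~\ref{sec_principal}. If $V$ has columns
$v_1,\ldots,v_M$, then \eqref{eq_xi} gives
\begin{equation}\label{eq_product}
  B_k(V)=\tau\big((1+\xi(v_1))\cdots(1+\xi(v_M))\big).
\end{equation}
There is a new difficulty here. A maximal minor may use two columns
from the same list, and we have to make such terms cancel. The next
lemma does this when there are at least three layers.

\begin{lemma}\label{lem_slot}
  Let $\sigma\geq 3$. For each pair $a\neq b$ there is a sequence of at
  most $2q^2$ vectors $v$ for which the ordered product of the factors
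  $1+\xi(v)$ equals $1+X_{ab}$.
\end{lemma}

We postpone the proof to the end of the section, and first derive the
classification and its consequences.

\begin{theorem}\label{thm_maximal}
  Over $\F$, the function $B_k$ is computable in polynomial time if
  $\sigma\leq 2$, and it is $\ModpP$-hard if $\sigma\geq 3$.
\end{theorem}

\begin{proof}
  If $k=p^i$, then $B_k(V)=B_1(V)^k$, and we use \eqref{eq_easy3}. If
  $k=p^i+p^j$, we apply \eqref{eq_easy2} to the two matrices obtained
  from $V$ by raising all entries to the powers $p^i$ and $p^j$.

  Let $\sigma\geq 3$, and let $\cA$ be a coherent family with zero
  diagonal. Form $V$ by concatenating the sequences of
  Lemma~\ref{lem_slot} for all pairs $(a,b)$ with $a\neq b$, in
  lexicographic order. Each term of $X_{ab}$ has $u_a$ in all layers
  but one. Since there are at least three layers, it follows that
  $X_{ab}X_{ab'}=0$ for all $b$ and $b'$. Hence \eqref{eq_product}
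  becomes
  \[
  B_k(V)=\tau\Big(\prod_{a=1}^N\Big(1+\sum_{b\neq a}X_{ab}\Big)\Big).
  \]
  Only terms of degree $N$ in each layer contribute, so we may delete
  the summands $1$. By Lemma~\ref{lem_top},
  $B_k(V)=(-1)^N\per_{-1}(\cA)$. This is $\ModpP$-hard by
  Lemma~\ref{lem_coherent}.
\end{proof}

\begin{corollary}\label{cor_bases}
  Fix a prime power $q=p^e$. Counting modulo $p$ the bases of a matroid
  that is given by a matrix over $\F_q$ is possible in polynomial time
  if $q\leq 4$, and it is $\ModpP$-hard if $q\geq 5$.
\end{corollary}

\begin{proof}
  If $V$ has full row rank, then $B_{q-1}(V)$ is the number of bases of
  its column matroid modulo $p$. If it does not, then $B_{q-1}(V)=0$,
  and deleting redundant rows gives a representation of the same
  matroid with full row rank. So the two problems are equivalent. The
  digit sum of $q-1$ is $e(p-1)$, which is at most $2$ exactly when
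  $q\in\{2,3,4\}$.
\end{proof}

\begin{corollary}\label{cor_integers}
  For every fixed integer $k\geq 3$, computing $B_k(V)$ for integer
  matrices $V$ is $\numP$-hard.
\end{corollary}

\begin{proof}
  Let $H$ be a $3$-set system with $m$ sets, and let $p>k+1$ be a
  prime. Over $\F_p$ the exponent $k$ has a single digit, and
  $3\leq k\leq p-2$. The proofs of Lemma~\ref{lem_coherent} and
  Theorem~\ref{thm_maximal} give a matrix $V$ over $\F_p$ for which
  $B_k(V)$ is a known nonzero multiple of $\xc(H)$. The construction
  takes time polynomial in $p$ and the size of $H$. Lifting $V$ to the
  integers, we learn $\xc(H)$ modulo $p$ from one oracle call. As
  $\xc(H)\leq 2^m$, the first $m+1$ primes above $k+1$ determine it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_slot}]
  Write $v_t=u_a+tu_b$, and let $w(t)$ be the weights of
  Lemma~\ref{lem_weights}. We form a sequence of pairs $(w_j,t_j)$ as
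  follows. If $p=2$, we list the pairs $(w(t),t)$ for $t\in\F^*$ in any
  order. If $p$ is odd, we list the pairs $(w(t)/2,t)$ in any order,
  and then list them again in the reverse order. In both cases the
  numbers
  \[
  \Phi(J)=\sum_jw_jt_j^{\mu(J)}
  \]
  are given by \eqref{eq_moments}. The set $J$ and its complement
  $\bar J$ cannot both be singletons, since $\sigma\geq 3$. Hence
  \begin{equation}\label{eq_vanish}
    \Phi(J)\,\Phi(\bar J)=0\qquad\text{for all $J\subseteq\cL$.}
  \end{equation}

  Write each $w_j$ as a sum of at most $q$ powers $\lambda^k$. By
  \eqref{eq_xi}, the corresponding vectors $\lambda v_{t_j}$, listed
  consecutively, contribute the factor $1+w_j\xi(v_{t_j})$. All the
  vectors lie in one plane, and $v_t\wedge v_{t'}=(t'-t)\,u_a\wedge u_b$.
  Therefore
  \[
  \prod_j\big(1+w_j\xi(v_{t_j})\big)
  =1+X_{ab}+\kappa\,(u_a\wedge u_b)^{\otimes\sigma},\qquad
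  \kappa=\sum_{j<j'}w_jw_{j'}(t_{j'}-t_j)^k .
  \]
  It remains to show that $\kappa=0$. We use the expansion
  \[
  (t'-t)^k=\prod_{\ell\in\cL}\big(t'^{\,p^{i(\ell)}}-t^{p^{i(\ell)}}\big)
  =\sum_{J\subseteq\cL}(-1)^{|J|}\,t^{\mu(J)}\,t'^{\,\mu(\bar J)} .
  \]

  Suppose that $p$ and $k$ are both odd. The sequence is its own
  reversal, and reversing it changes $\kappa$ into $-\kappa$. So
  $\kappa=0$.

  Suppose that $p$ is odd and $k$ is even. The summand is then
  symmetric in $j$ and $j'$, and it vanishes for $j=j'$. Thus
  $2\kappa=\sum_J(-1)^{|J|}\Phi(J)\Phi(\bar J)$, which is $0$ by
  \eqref{eq_vanish}.

  Finally, suppose that $p=2$. Fix a layer $\ell_0$, and pair each set
  $J$ containing $\ell_0$ with its complement. This gives
  \[
  \kappa=\sum_{J\ni\ell_0}\ \sum_{j\neq j'}
  w_jw_{j'}\,t_j^{\mu(J)}t_{j'}^{\mu(\bar J)}
  =\sum_{J\ni\ell_0}\Big(\Phi(J)\Phi(\bar J)-\sum_jw_j^2t_j^k\Big).
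  \]
  The first terms vanish by \eqref{eq_vanish}. The second term occurs
  $2^{\sigma-1}$ times, which is an even number. So $\kappa=0$ in this
  case too.
\end{proof}

\section{Completeness results}

The hardness results above have matching upper bounds. We record them
here.

\begin{corollary}
  Over $\Z$, the functions $Z_k$ for $k\geq 2$ and $B_k$ for $k\geq 3$
  are complete for $\GapP$ under polynomial-time Turing reductions.
  The problem in Theorem~\ref{thm_real} is polynomial-time Turing
  equivalent to the permanent. Over a finite field of characteristic
  $p$, each hard case of Theorems~\ref{thm_principal}
  and~\ref{thm_maximal} is polynomial-time Turing equivalent to a
  $\ModpP$-complete problem.
\end{corollary}

\begin{proof}
  Over $\Z$, each function is a sum of exponentially many integers that
  are computable in polynomial time, and such sums lie in $\GapP$. The
  function $B_k$ is hard by Corollary~\ref{cor_integers}. For $Z_k$ we
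  use the proof of Theorem~\ref{thm_real} with integer queries. If
  $\Delta$ is a common denominator of $L_0$, then
  $Z_k(j\Delta L_0)=Q((j\Delta)^k)$, and the values for
  $j=1,\ldots,N+1$ determine the polynomial $Q$.

  For a real exponent, we approximate each of the $2^N$ terms by an
  integer multiple of $2^{-b-N-1}$, with error at most $2^{-b-N}$. One
  $\GapP$ query adds up these integers.

  Over a finite field, fix a basis over $\F_p$. Each coordinate of the
  sum is the residue modulo $p$ of a $\numP$ function, and at most $p$
  queries to a $\ModpP$ oracle determine this residue.
\end{proof}

\section{Discussion}

The reduction of Section~\ref{sec_real} reads the answer from a term of
order $N$ in an expansion around the identity, and it uses $O(N^2)$
bits of $Z_\beta(L)$. It says nothing about approximation with inverse
polynomial relative error. For $\beta<1$, such approximations can be
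found in randomized polynomial time \cite{ALOV19}. It would be
interesting to locate the precision at which the problem becomes hard.
Are $N^{\eta}$ bits already hard for some small $\eta>0$, when the
kernel is a fixed distance from the identity?

Our kernels are sparse, but they inherit the global structure of an
arbitrary graph. Since perfect matchings of planar graphs can be
counted efficiently, the proof of Theorem~\ref{thm_real} does not apply
as it stands to kernels with planar support. Does the theorem hold for
these kernels as well?

Finally, Corollary~\ref{cor_bases} concerns all the matroids that are
representable over a given field. Subclasses can be easier; for
example, the bases of a regular matroid can be counted exactly using
\eqref{eq_easy2}. For $q\geq 5$, which minor-closed classes of
$\F_q$-representable matroids allow their bases to be counted modulo
the characteristic in polynomial time?

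\begin{thebibliography}{HMRS98}

\bibitem[ALOV19]{ALOV19} {\sc N. Anari, K. Liu, S. Oveis Gharan,
    C. Vinzant.} Log-concave polynomials II: high-dimensional walks and
  an FPRAS for counting bases of a matroid. {\sl In Proc. 51st ACM
    Symposium on Theory of Computing,} 2019.

\bibitem[AS10]{AS10} {\sc V. Arvind, S. Srinivasan.} On the hardness of
  the noncommutative determinant. {\sl In Proc. 42nd ACM Symposium on
    Theory of Computing,} 2010.

\bibitem[B95]{B95} {\sc A. Barvinok.} New algorithms for linear
  $k$-matroid intersection and matroid $k$-parity problems. {\sl
    Mathematical Programming} 69, 1995.

\bibitem[C18]{C18} {\sc R. Curticapean.} Block interpolation: a
  framework for tight exponential-time counting complexity. {\sl
    Information and Computation} 261, 2018.

\bibitem[dRA13]{dRA13} {\sc N. de Rugy-Altherre.} Determinant versus
  permanent: salvation via generalization? {\sl In Proc. Computability
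    in Europe,} 2013.

\bibitem[FZ88]{FZ88} {\sc D. Foata, D. Zeilberger.} Laguerre
  polynomials, weighted derangements, and positivity. {\sl SIAM Journal
    on Discrete Mathematics} 1, 1988.

\bibitem[G14]{G14} {\sc J. Gillenwater.} {\sl Approximate Inference for
    Determinantal Point Processes.} PhD thesis, University of
  Pennsylvania, 2014.

\bibitem[HMRS98]{HMRS98} {\sc H. B. Hunt III, M. V. Marathe,
    V. Radhakrishnan, R. E. Stearns.} The complexity of planar counting
  problems. {\sl SIAM Journal on Computing} 27, 1998.

\bibitem[KMS53]{KMS53} {\sc M. Kac, W. L. Murdock, G. Szeg\H{o}.} On
  the eigen-values of certain Hermitian forms. {\sl Journal of Rational
    Mechanics and Analysis} 2, 1953.

\bibitem[KT12]{KT12} {\sc A. Kulesza, B. Taskar.} Determinantal point
  processes for machine learning. {\sl Foundations and Trends in
    Machine Learning} 5, 2012.

\bibitem[MSJ18]{MSJ18} {\sc Z. Mariet, S. Sra, S. Jegelka.}
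  Exponentiated strongly Rayleigh distributions. {\sl In Advances in
    Neural Information Processing Systems 31,} 2018.

\bibitem[MM13]{MM13} {\sc S. Mertens, C. Moore.} The complexity of the
  fermionant and immanants of constant width. {\sl Theory of Computing}
  9, 2013.

\bibitem[O22]{O22} {\sc N. Ohsaka.} Some inapproximability results of
  MAP inference and exponentiated determinantal point processes. {\sl
    Journal of Artificial Intelligence Research} 73, 2022.

\bibitem[OM20]{OM20} {\sc N. Ohsaka, T. Matsuoka.} On the
  (in)tractability of computing normalizing constants for the product
  of determinantal point processes. {\sl In Proc. 37th International
    Conference on Machine Learning,} 2020.

\bibitem[O89]{O89} {\sc S. Okada.} On the generating functions for
  certain classes of plane partitions. {\sl Journal of Combinatorial
    Theory, Series A} 51, 1989.

\bibitem[Sn12]{Sn12} {\sc M. Snook.} Counting bases of representable
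  matroids. {\sl Electronic Journal of Combinatorics} 19(4), 2012.

\bibitem[S90]{S90} {\sc J. R. Stembridge.} Nonintersecting paths,
  Pfaffians, and plane partitions. {\sl Advances in Mathematics} 83,
  1990.

\bibitem[V79]{V79} {\sc L. G. Valiant.} The complexity of computing the
  permanent. {\sl Theoretical Computer Science} 8, 1979.

\bibitem[VJ88]{VJ88} {\sc D. Vere-Jones.} A generalization of
  permanents and determinants. {\sl Linear Algebra and its
    Applications} 111, 1988.

\end{thebibliography}

\end{document}
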